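\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tb}{t_{\mathbf{b}}}
\newcommand{\xb}{x_{\mathbf{b}}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[BGK equation with diffuse reflection]{BGK model with diffuse reflection: a short proof of global stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract:} Chen, Klingenberg and Pirner proved that, in a smooth bounded domain with diffuse reflection, small weighted $L^\infty$ perturbations of the Maxwellian give unique nonnegative global solutions of the BGK equation that converge exponentially. We give a short, self-contained proof of their theorem, for the same domains, weights and collision frequencies. The main observation is that fast particles have just left the wall, where the ratio of the distribution to the Maxwellian does not depend on the velocity. Since a bounded polynomial is constant, this controls the momentum and the temperature directly. The proof uses no elliptic problem, no stochastic cycle, no iterated Duhamel formula and no averaging lemma.

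\section{Introduction}

The BGK model \cite{BGK} describes a rarefied gas by replacing Boltzmann's collision integral with a relaxation toward local equilibrium. It keeps the conservation laws and the H-theorem and is far cheaper to simulate, which accounts for its wide use.

Let $\Omega\subset\R^3$ be a bounded connected open set with smooth boundary. The equation for the distribution $F(t,x,v)$, with $t\ge0$, $x\in\Omega$ and $v\in\R^3$, is
\begin{equation}\label{bgk}
\p_tF+v\cdot\nabla_xF=\nu\,(M(F)-F),\qquad M(F)=\frac{\rho}{(2\pi T)^{3/2}}\exp\Big(-\frac{|v-U|^2}{2T}\Big).
\end{equation}
Here $\nu=\rho^\eta T^\omega$ for fixed real numbers $\eta,\omega$, and
\[
\rho=\int_{\R^3}F\dd v,\qquad \rho U=\int_{\R^3}vF\dd v,\qquad 3\rho T=\int_{\R^3}|v-U|^2F\dd v .
\]

Without boundaries, global weak solutions go back to Perthame \cite{P}, and uniqueness to Perthame and Pulvirenti \cite{PP}. Stability of the Maxwellian on the torus was proved by Yun \cite{Yun} in Sobolev spaces and by Bae, Ko, Lee and Yun \cite{BKLY} in weighted $L^\infty$. With boundaries, recent work treats inflow data locally in time \cite{LZ} and renormalized solutions in a slab \cite{CS}. Stability under diffuse reflection is the theorem of Chen, Klingenberg and Pirner \cite{CKP}.

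Their proof follows the $L^2$--$L^\infty$ method of Guo \cite{Guo}. The $L^2$ part is a hypocoercivity estimate, obtained as in \cite{EGKM} from test functions that solve elliptic boundary value problems; see \cite{BCMT} for a general form of this approach. The $L^\infty$ part applies Duhamel's formula twice and follows trajectories through a large number of reflections. Three approximating sequences then give linear existence, nonlinear existence and positivity. The purpose of this paper is to replace each of these parts by a short direct argument.

Let $n=n(x)$ be the outward unit normal, and set
\[
\gamma_\pm=\{(x,v)\in\p\Omega\times\R^3:\pm\, n(x)\cdot v>0\},\qquad \mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2}.
\]
For $x\in\p\Omega$, the measure $\mathrm{d}\sigma_x=\sqrt{2\pi}\,\mu(v)\,(n(x)\cdot v)_+\dd v$ is a probability measure. Diffuse reflection is the condition $F=\mu\int (F/\mu)\dd\sigma_x$ on $\gamma_-$.

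We write $F=\mu+\sqrt\mu f$. The five components of
\[
\chi(v)=\Big(1,\ v,\ \frac{|v|^2-3}{\sqrt6}\Big)\sqrt{\mu(v)}
\]
are orthonormal in $L^2_v$. Define
\[
m=(a,\mathbf b,c)=\int_{\R^3}f\chi\dd v,\qquad \bP f=m\cdot\chi,\qquad \cL f=f-\bP f,\qquad \Gamma(f)=\frac{\nu\,(M(F)-F)}{\sqrt\mu}+\cL f .
\]
The problem then becomes
\begin{equation}\label{nonlinear}
\p_tf+v\cdot\nabla_xf+\cL f=\Gamma(f),\qquad f(0)=f_0,
\end{equation}
with the boundary condition
\begin{equation}\label{bc}
f(t,x,v)=\sqrt{\mu(v)}\,z(t,x)\ \text{ on }\gamma_-,\qquad z(t,x)=\int\frac{f(t,x,\cdot)}{\sqrt\mu}\dd\sigma_x .
\end{equation}
We call $z$ the \emph{wall flux} of $f$, and $\iint_{\Omega\times\R^3}\sqrt\mu f\dd v\dd x=\int_\Omega a\dd x$ its \emph{mass}.

As in \cite{CKP}, the velocity weight is
\[
w(v)=(1+|v|)^\beta e^{\theta|v|^2},\qquad\text{where either } 0<\theta<\tfrac14,\ \beta\ge0,\quad\text{or } \theta=0,\ \beta>\tfrac32 .
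\]
We put $\|f\|_w=\|wf\|_{L^\infty(\Omega\times\R^3)}$ and $\|f\|_2=\|f\|_{L^2(\Omega\times\R^3)}$. Constants implied by $\lesssim$ depend only on $\Omega,\beta,\theta,\eta,\omega$. Since $w\ge1$, $w^{-1}\in L^2_v$ and $w|\chi|\lesssim1$, we have
\begin{equation}\label{norms}
\|m\|_{L^\infty_x}+\|\bP f\|_w+\|f\|_2\lesssim\|f\|_w .
\end{equation}

\begin{theorem}[{\cite[Theorem 1]{CKP}}]\label{thm}
There are constants $\delta>0$, $C>1$ and $0<\lambda<1$ with the following property. Suppose that $F_0=\mu+\sqrt\mu f_0\ge0$, that $f_0$ has mass zero, and that $\|f_0\|_w<\delta$. Then \eqref{nonlinear}--\eqref{bc} has a unique global solution $f$. For all $t\ge0$, $f(t)$ has mass zero, $F(t)=\mu+\sqrt\mu f(t)\ge0$, and
\begin{equation}\label{decay}
\|f(t)\|_w\le Ce^{-\lambda t}\|f_0\|_w\le Ce^{-\lambda t}\delta .
\end{equation}
\end{theorem}

\begin{remark}
Solutions are understood along characteristics; see Section \ref{sec:linear}. Uniqueness holds among all solutions for which $\|f(t)\|_w$ and $\|\Gamma(f(t))\|_w$ are bounded on bounded time intervals. This class contains every solution with $\sup_t\|f(t)\|_w\le C\delta$, and so contains the uniqueness class of \cite{CKP}.
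\end{remark}

\begin{remark}
Several ideas are borrowed. The use of $L^2$ dissipation together with the substitution $v\mapsto x-sv$ to reach $L^\infty$ is Guo's \cite{Guo}. The expansion of $\Gamma$ is a condensed form of those in \cite{Yun,CKP}. The strict contraction of the damped wall-to-wall operator is not new: Chang and Zhong \cite[Section 3.3]{CZ} prove it for steady damped transport in $C^1$ domains, and we use a time-dependent version. Estimates on a finite time window that compare values along free flights appear in \cite{DHHM} and, for the BGK equation on the torus, in \cite{Lee}. Lemma \ref{lem:poincare} is proved by the classical covering argument for Poincar\'e inequalities. We are not aware of an earlier use of the large-velocity argument of Section \ref{sec:l2}. It relies on the reflection being purely diffuse, and it gives a poor value of $\lambda$.
\end{remark}

The proof rests on three observations.
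\begin{enumerate}
\item \textbf{The wall.} One damped flight from wall to wall loses a fixed fraction of the flux. This single inequality gives linear existence, the $L^\infty$ estimate and positivity.
\item \textbf{Momentum and temperature.} For large $|v|$, the polynomial $\bP f/\sqrt\mu$ equals a value of $z$, up to terms controlled by the dissipation. If $z$ is bounded, then $\mathbf b$ and $c$ must be small.
\item \textbf{Density.} Once $\mathbf b$ and $c$ are small, $a$ is nearly constant along segments in $\Omega$. It has mean zero, so it is small too.
\end{enumerate}

\textbf{Outline.} Section \ref{sec:prelim} estimates $\Gamma$ and solves the linear problem. Section \ref{sec:l2} bounds the $L^2$ norm of a linear solution in terms of its wall flux. Section \ref{sec:linfty} bounds the wall flux, obtains decay in $L^\infty$, and proves Theorem \ref{thm}. The appendix contains the covering argument.

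\section{Preliminaries}\label{sec:prelim}

\subsection{Expression and stability estimate of $\Gamma$}

\begin{lemma}\label{lem:gamma}
There are $\delta_0,C_1>0$ such that, if $\|f\|_w,\|g\|_w\le\delta_0$, then the fields of $\mu+\sqrt\mu f$ satisfy $\rho,T>0$ and $\frac12\le\nu\le2$, and
\[
\Gamma(0)=0,\qquad \bP\Gamma(f)=0,\qquad \|\Gamma(f)-\Gamma(g)\|_w\le C_1(\|f\|_w+\|g\|_w)\|f-g\|_w .
\]
\end{lemma}

\begin{proof}
We have $\rho=1+a$, $\rho U=\mathbf b$ and $\rho|U|^2+3\rho T=3\rho+\sqrt6\,c$. Thus $(\rho,U,T,\nu)$ is a smooth function of $m$ near $0\in\R^5$, equal to $(1,0,1,1)$ at $m=0$. In particular $M=M(F)$ depends only on $m$ and $v$. With $N(m)=(M-\mu)/\sqrt\mu-m\cdot\chi$, the definition of $\Gamma$ reads
\begin{equation}\label{gamma}
\Gamma(f)=\nu(m)N(m)+(1-\nu(m))\cL f .
\end{equation}
Since $M$ and $F$ have the same five moments, $\bP N(m)=0$. Hence $\bP\Gamma(f)=0$.

Clearly $N(0)=0$. As $\log M$ is a linear combination of $1,v,|v|^2$, each component of $\nabla_mN(0)=\sqrt\mu\,\nabla_m\log M|_{m=0}-\chi$ lies in the range of $\bP$. It also lies in the kernel of $\bP$, so $\nabla_mN(0)=0$. Because $\theta+\frac14<\frac12$, for $m$ in a small ball we have
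\[
w\,|\nabla_m^2N|\lesssim w\,\mu^{-1/2}(1+|v|)^4e^{-|v-U|^2/(2T)}\lesssim1 .
\]
Therefore $w|N(m)-N(m')|\lesssim(|m|+|m'|)|m-m'|$ in that ball. Also $|\nu(m)-\nu(m')|\lesssim|m-m'|$ and $\nu(0)=1$. The estimate follows from \eqref{gamma} and \eqref{norms}.
\end{proof}

\subsection{Characteristics and the linear problem}\label{sec:linear}

For $(x,v)$ in $\Omega\times\R^3$ or in $\gamma_+$, let
\[
\tb=\inf\{s>0:x-sv\notin\Omega\},\qquad \xb=x-\tb v .
\]
Call a measurable function $g(t,x,v)$ \emph{admissible} if $\|g(t)\|_w$ is bounded on bounded time intervals. Let $\|f_0\|_w<\infty$, let $g$ be admissible, and let $\kappa$ be a constant. A \emph{solution} of $\p_tf+v\cdot\nabla_xf+\kappa f=g$, with datum $f_0$ and boundary condition \eqref{bc}, is a function given for every $t$ and almost every $(x,v)$ by
\begin{equation}\label{mild}
\begin{split}
f(t,x,v)={}&\one_{t\le\tb}\,e^{-\kappa t}f_0(x-tv,v)+\one_{t>\tb}\,e^{-\kappa\tb}\sqrt{\mu(v)}\,z(t-\tb,\xb)\\
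&+\int_0^{\min(t,\tb)}e^{-\kappa s}g(t-s,x-sv,v)\dd s .
\end{split}
\end{equation}
Here $z$ must be bounded on bounded time intervals and satisfy \eqref{bc}, the values of $f$ on $\gamma_+$ being given by \eqref{mild}. This formula solves an ordinary differential equation on each characteristic. So solutions can be restarted and concatenated in time, and the term $\kappa f$ can be moved into the source. The same holds for a bounded function $\kappa(t,x)$, with the exponents replaced by integrals of $\kappa$ along the characteristic. Terms such as $\cL f$ and $\Gamma(f)$ are treated as sources.

We recall two standard facts. Fix $v\ne0$. The projection of $\p\Omega$ onto $v^\perp$ has Jacobian $|n\cdot v|/|v|$. By Sard's theorem, almost every line parallel to $v$ is transversal to $\p\Omega$, and so meets $\Omega$ in finitely many segments. First, it follows that $\mathrm dx=|n(\xb)\cdot v|\dd\tb\dd S(\xb)$ in $\Omega$, and that on $\gamma_+$ the map $x\mapsto\xb$ preserves $|n\cdot v|\dd S$. Thus \eqref{bc} and \eqref{mild} are insensitive to null sets, and pointwise bounds below are meant almost everywhere. Second, if $f$ solves $\p_tf+v\cdot\nabla_xf=h$, integration along each segment gives Green's formula: for $\Phi\in C^1(\R)$ and almost every $v$,
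\begin{equation}\label{green}
\int_\Omega\big(\Phi(f(t))-\Phi(f_0)\big)\dd x+\int_0^t\!\!\int_{\p\Omega}\Phi(f)\,(n\cdot v)\dd S\dd s=\int_0^t\!\!\int_\Omega\Phi'(f)\,h\dd x\dd s .
\end{equation}

\begin{lemma}\label{lem:q}
We have $q:=\displaystyle\sup_{x\in\p\Omega}\int e^{-\tb(x,v)/2}\dd\sigma_x(v)<1$.
\end{lemma}

\begin{proof}
There is $r_0>0$ such that $B(x-r_0n(x),r_0)\subset\Omega$ for all $x\in\p\Omega$. The point $x-sv$ lies in this ball when $0<s<2r_0(n\cdot v)/|v|^2$. Hence
\[
\int e^{-\tb/2}\dd\sigma_x\le\int e^{-r_0(n\cdot v)/|v|^2}\dd\sigma_x<1,
\]
and the second integral is independent of $x$ by rotation invariance.
\end{proof}

Now consider the linear problem
\begin{equation}\label{linear}
\p_tf+v\cdot\nabla_xf+\cL f=g,\qquad f(0)=f_0,\qquad\text{with boundary condition \eqref{bc}.}
\end{equation}

\begin{lemma}\label{lem:linear}
If $\|f_0\|_w<\infty$ and $g$ is admissible, then \eqref{linear} has a unique admissible solution. For a constant $C_0\ge1$,
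\begin{equation}\label{growth}
\|f(t)\|_w\le C_0e^{C_0t}\Big(\|f_0\|_w+\int_0^t\|g(s)\|_w\dd s\Big).
\end{equation}
If $\bP g=0$, the mass is conserved. If $g=0$, then
\begin{equation}\label{energy}
\|f(t)\|_2^2+2\int_s^t\|\cL f(s')\|_2^2\dd s'\le\|f(s)\|_2^2\qquad(0\le s\le t).
\end{equation}
\end{lemma}

\begin{proof}
First replace $\cL$ by the identity. Inserting \eqref{mild} with $\kappa=1$ into \eqref{bc} gives
\[
z(t,x)=\int\one_{t>\tb}\,e^{-\tb}z(t-\tb,\xb)\dd\sigma_x+z^\circ(t,x),\qquad |z^\circ(t,x)|\lesssim\|f_0\|_w+\int_0^t\|g(s)\|_w\dd s,
\]
where $z^\circ$ depends only on $f_0$ and $g$. For every $\tau$, the integral operator has norm at most $q$ on $L^\infty((0,\tau)\times\p\Omega)$. So there is exactly one $z$, and \eqref{mild} gives $\|f(t)\|_w\lesssim\|f_0\|_w+\int_0^t\|g\|_w\dd s$. Problem \eqref{linear} is this problem with source $\bP f+g$. By \eqref{norms}, Picard iteration solves it, and Gronwall's lemma gives \eqref{growth} and uniqueness.

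By \eqref{bc} and Jensen's inequality, on $\p\Omega$ we have
\[
\int_{\R^3}\sqrt\mu f\,(n\cdot v)\dd v=0,\qquad \sqrt{2\pi}\int_{\R^3}f^2\,(n\cdot v)\dd v=\int\frac{f^2}{\mu}\dd\sigma_x-z^2\ge0 .
\]
Integrating \eqref{green} with $\Phi(y)=y$ against $\sqrt\mu\dd v$ gives conservation of mass. Integrating it with $\Phi(y)=y^2$ against $\mathrm dv$ gives \eqref{energy}. In the latter case the term on $\gamma_+$ is nonnegative and all other terms are integrable, so the integration is legitimate.
\end{proof}

\section{$L^2$ estimate by large velocities}\label{sec:l2}

\begin{proposition}\label{prop:l2}
Let $f$ solve \eqref{linear} with $g=0$, and let $f_0$ have mass zero. For all $\tau\ge3$ and $R\ge1+\operatorname{diam}\Omega$,
\[
\|f(\tau)\|_2\lesssim\frac{Z}{R}+\frac{e^{R^2}}{\sqrt\tau}\,\|f_0\|_2,\qquad\text{where } Z=\|z\|_{L^\infty((0,\tau)\times\p\Omega)} .
\]
\end{proposition}

For the density we need the following elementary lemma, proved in the appendix. Let $V$ be the set of pairs $(x,y)$ such that the closed segment $[x,y]$ lies in $\Omega$.

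\begin{lemma}\label{lem:poincare}
If $\alpha,\tilde\alpha\in L^2(\Omega)$ and $\int_\Omega\alpha\dd x=0$, then $\|\alpha\|_{L^2(\Omega)}\lesssim\|\alpha(x)-\tilde\alpha(y)\|_{L^2(V)}$.
\end{lemma}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:l2}}]
We use \eqref{mild} with $\kappa=0$ and source $-\cL f$. Put
\[
r=f-a\sqrt\mu,\qquad D(t)=\|\cL f(t)\|_2+\int_{t-1}^t\|\cL f(s)\|_2\dd s\quad(t\ge1).
\]

\textbf{Step 1: estimate of $\mathbf b$ and $c$.} Let $1\le t\le\tau$, and let $v$ lie in the shell $S_R=\{R<|v|<2R\}$. Then $\tb\le\operatorname{diam}\Omega/|v|<1\le t$, so the characteristic starts at the wall:
\[
\bP f(t,x,v)=\sqrt{\mu(v)}\,z(t-\tb,\xb)-E,\qquad E=\cL f(t,x,v)+\int_0^{\tb}\cL f(t-s,x-sv,v)\dd s .
\]
Minkowski's inequality gives $\|E\|_{L^2(\Omega\times S_R)}\le D(t)$. On $S_R$ we have $\mu^{-1/2}\lesssim e^{R^2}$. Divide by $\sqrt\mu$ and substitute $v=Ru$, with $u\in S_1$, to obtain
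\[
\Big\|\Big(a-\frac{3c}{\sqrt6}\Big)+R\,\mathbf b\cdot u+\frac{R^2c}{\sqrt6}\,|u|^2\Big\|_{L^2(\Omega\times S_1)}\lesssim Z+e^{R^2}D(t).
\]
The functions $1,u_1,u_2,u_3,|u|^2$ are linearly independent in $L^2(S_1)$. Hence the left side controls $R\|\mathbf b(t)\|_{L^2_x}+R^2\|c(t)\|_{L^2_x}$, with a constant independent of $R$. Since $\|r\|_2^2=\|\cL f\|_2^2+\|\mathbf b\|_{L^2_x}^2+\|c\|_{L^2_x}^2$, we conclude that
\begin{equation}\label{r}
\|r(t)\|_2\lesssim Z/R+e^{R^2}D(t).
\end{equation}

\textbf{Step 2: estimate of $a$.} Let $(x,y)\in V$ and $v=x-y$. The characteristic from $(t,y)$ to $(t+1,x)$ does not meet the wall, so
\[
\sqrt{\mu(v)}\,\big(a(t+1,x)-a(t,y)\big)=r(t,y,v)-r(t+1,x,v)-\int_0^1\cL f(t+1-s,x-sv,v)\dd s .
\]
On $V$ the factor $\mu(v)$ is bounded below. For each $s\in[0,1]$, the map $(x,y)\mapsto(x-sv,v)$ preserves Lebesgue measure and sends $V$ into $\Omega\times\R^3$. Take the norm in $L^2(V)$. As $a(t+1)$ has mean zero, Lemma \ref{lem:poincare} gives
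\begin{equation}\label{a}
\|a(t+1)\|_{L^2_x}\lesssim\|r(t)\|_2+\|r(t+1)\|_2+D(t+1).
\end{equation}

\textbf{Step 3: conclusion.} By the Cauchy--Schwarz inequality and \eqref{energy},
\[
\int_1^\infty D(t)^2\dd t\le4\int_0^\infty\|\cL f(t)\|_2^2\dd t\le2\|f_0\|_2^2 .
\]
So there is $t\in[1,\tau-1]$ with $D(t)+D(t+1)\lesssim\tau^{-1/2}\|f_0\|_2$. By \eqref{energy} again,
\[
\|f(\tau)\|_2\le\|f(t+1)\|_2\le\|a(t+1)\|_{L^2_x}+\|r(t+1)\|_2,
\]
and \eqref{r} and \eqref{a} finish the proof.
\end{proof}

\section{$L^\infty$ estimate along characteristics}\label{sec:linfty}

\begin{proposition}\label{prop:linfty}
There is $T_0\ge1$ such that every solution of \eqref{linear} with $g=0$ and mass zero satisfies
\[
\|f(T_0)\|_w\le\tfrac14\|f_0\|_w .
\]
\end{proposition}

We first show that $f$ and its wall flux stay bounded. No condition on the mass is needed for this.

\begin{lemma}\label{lem:bound}
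If $f$ solves \eqref{linear} with $g=0$, then
\[
\|f(t)\|_w+|z(t,x)|\lesssim\phi(t):=e^{-t/2}\|f_0\|_w+\|f_0\|_2 .
\]
\end{lemma}

\begin{proof}
We may assume $f_0\ne0$. Fix $\tau>0$, and let $K_z,K_m<\infty$ be the least constants such that $|z|\le K_z\phi$ and $|m|\le K_m\phi$ for $t\le\tau$. Note that $\phi(t-s)\le e^{s/2}\phi(t)$. For $t\le\tau$, formula \eqref{mild} with $\kappa=1$ and source $\bP f$ gives
\begin{equation}\label{pointwise}
|f(t,x,v)|\le\phi(t)\big(w^{-1}+K_z\,e^{-\tb/2}\sqrt\mu\,\big)+|\chi|\,J,\qquad J=\int_0^{\min(t,\tb)}e^{-s}|m(t-s,x-sv)|\dd s .
\end{equation}
The integrand of $J$ is at most $K_me^{-s/2}\phi(t)$. Also, the Cauchy--Schwarz inequality, the substitution $v\mapsto x-sv$ and \eqref{energy} give
\[
\int_{\{v:\,x-sv\in\Omega\}}|m(t-s,x-sv)|\sqrt{\mu(v)}\dd v\le s^{-3/2}\|m(t-s)\|_{L^2_x}\le s^{-3/2}\phi(t).
\]
Let $0<\e<1$. Using the first bound for $s<\e$ and the second for $s>\e$, we get
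\[
\int_{\R^3}J\sqrt\mu\dd v\lesssim(\e K_m+\e^{-1/2})\,\phi(t).
\]
Now integrate \eqref{pointwise} against $\mu^{-1/2}\dd\sigma_x$ for $x\in\p\Omega$, and against $|\chi|\dd v$ for $x\in\Omega$. Since $|v||\chi|\lesssim1$ and $|\chi|^2\lesssim\sqrt\mu$, Lemma \ref{lem:q} yields
\[
(1-q)K_z\lesssim\e K_m+\e^{-1/2},\qquad K_m\lesssim K_z+\e K_m+\e^{-1/2}.
\]
Insert the first inequality into the second and fix $\e$ small. This gives $K_m+K_z\lesssim1$, uniformly in $\tau$. Finally $J\le2K_m\phi(t)$ and $w|\chi|\lesssim1$, so \eqref{pointwise} gives $\|f(t)\|_w\lesssim\phi(t)$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:linfty}}]
Normalize $\|f_0\|_w=1$. By Lemma \ref{lem:bound} and \eqref{norms}, $\|f(t)\|_w+|z|\lesssim1$ at all times. Apply Lemma \ref{lem:bound} again, starting at time $\tau\ge3$, and then Proposition \ref{prop:l2}:
\[
\|f(2\tau)\|_w\lesssim e^{-\tau/2}\|f(\tau)\|_w+\|f(\tau)\|_2\lesssim e^{-\tau/2}+\frac1R+\frac{e^{R^2}}{\sqrt\tau}.
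\]
Choose $R$ large, then $\tau$ large, and put $T_0=2\tau$.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}

Let $A=C_0e^{C_0T_0}$, and choose $\delta>0$ such that
\[
4A\delta\le\delta_0,\qquad 16A^3C_1T_0\,\delta\le1 .
\]

\emph{Existence and decay.} Put $\e=\|f_0\|_w<\delta$. Consider the complete metric space of measurable functions $h$ with $\sup_{0\le t\le T_0}\|h(t)\|_w\le2A\e$. Map $h$ to the solution $f$ of \eqref{linear} with $g=\Gamma(h)$. Write $f=f_1+f_2$, where $f_1$ has data $(f_0,0)$ and $f_2$ has data $(0,\Gamma(h))$. By \eqref{growth} and Lemma \ref{lem:gamma}, on $[0,T_0]$,
\[
\|f_1(t)\|_w\le A\e,\qquad\|f_2(t)\|_w\le AT_0C_1(2A\e)^2\le\e/4 .
\]
So the map sends the space into itself. By the same two results, its Lipschitz constant is at most $AT_0C_1\cdot4A\e\le\frac14$. Its fixed point solves \eqref{nonlinear}--\eqref{bc} on $[0,T_0]$, and has mass zero because $\bP\Gamma(f)=0$. Proposition \ref{prop:linfty}, applied to $f_1$, gives
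\[
\|f(T_0)\|_w\le\e/4+\e/4=\tfrac12\|f_0\|_w .
\]
We can therefore repeat the construction from the times $T_0,2T_0,\dots$. The resulting global solution has mass zero and satisfies $\|f(t)\|_w\le2A\,2^{-k}\e$ on $[kT_0,(k+1)T_0]$. This proves \eqref{decay} with $C=4A$ and $\lambda=(\log2)/T_0$. Note that $\|f(t)\|_w\le\delta_0/2$ for all $t$, and that $C\delta\le\delta_0$.

\emph{Uniqueness.} Let $\tilde f$ be another solution, with $\tilde f$ and $\Gamma(\tilde f)$ admissible, and fix $\tau>0$. By \eqref{growth}, on $[0,\tau]$,
\[
\|\tilde f(t)-f(t)\|_w\le Y(t):=C_0e^{C_0\tau}\int_0^t\|\Gamma(\tilde f(s))-\Gamma(f(s))\|_w\dd s .
\]
The function $Y$ is Lipschitz and $Y(0)=0$. As long as $Y\le\delta_0/2$, Lemma \ref{lem:gamma} applies and gives $Y'\le2C_1\delta_0C_0e^{C_0\tau}Y$, which forces $Y=0$. By continuity, $Y=0$ on all of $[0,\tau]$.

\emph{Positivity.} By Lemma \ref{lem:gamma}, the solution has $\rho,T>0$ and $\frac12\le\nu\le2$; this did not use the sign of $F$. Hence $G=F/\sqrt\mu=\sqrt\mu+f$ solves
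\[
\p_tG+v\cdot\nabla_xG+\nu G=\nu M(F)/\sqrt\mu\ge0,\qquad G(0)\ge0,
\]
with the bounded wall flux $\zeta=1+z$. Fix $\tau>0$, and let $K$ be the essential supremum of $\max(-\zeta,0)$ on $(0,\tau)\times\p\Omega$. Apply \eqref{mild} with $\kappa=\nu(t,x)\ge\frac12$ and drop the nonnegative terms. This gives
\[
G\ge-K\,e^{-\tb/2}\sqrt\mu\qquad\text{for }t\le\tau,
\]
both in $\Omega\times\R^3$ and on $\gamma_+$. By \eqref{bc} and Lemma \ref{lem:q}, $\zeta\ge-qK$, so $K\le qK$. Thus $K=0$, and $F\ge0$. \qed

\appendix

\section{Proof of Lemma \ref{lem:poincare}}

Every $x_0\in\overline\Omega$ has an open neighborhood $O$ for which there is a ball $B$ with $(O\cap\Omega)\times B\subset V$. If $x_0\in\Omega$, take $O=B$ to be a small ball around $x_0$. If $x_0\in\p\Omega$, choose coordinates in which $x_0=0$ and $\Omega$ coincides in $B(0,2\e)$ with $\{x_3>\psi(x_1,x_2)\}$, where $\psi$ is $1$-Lipschitz. Take $O=B(0,\e/4)$ and $B=B(\e e_3,\e/4)$. For $x\in O\cap\Omega$ and $y\in B$, the vector $\xi=y-x$ satisfies $\xi_3>|(\xi_1,\xi_2)|$. So $x_3-\psi$ increases along the segment from $x$ to $y$, and the segment stays in $\Omega$.

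Since $\overline\Omega$ is compact, $\Omega$ is a finite union of nonempty open sets $\Omega_j$, with balls $B_j$ such that $\Omega_j\times B_j\subset V$. Let $H=\|\alpha(x)-\tilde\alpha(y)\|_{L^2(V)}$, and let $k_j$ be the mean of $\tilde\alpha$ over $B_j$. Jensen's inequality gives
\[
\|\alpha-k_j\|_{L^2(\Omega_j)}\le|B_j|^{-1/2}H .
\]
If $\Omega_i$ and $\Omega_j$ meet, their intersection has positive measure, and so $|k_i-k_j|\lesssim H$. Since $\Omega$ is connected, $|k_j-k_1|\lesssim H$ for all $j$. As $\alpha$ has mean zero, we conclude that $\|\alpha\|_{L^2(\Omega)}\le\|\alpha-k_1\|_{L^2(\Omega)}\lesssim H$. \qed

\end{document}
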